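\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[square,authoryear]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ff}{F^{\rm fr}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short proof of the Dirac formulations\\ of nonequilibrium thermodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gay-Balmaz and Yoshimura showed that the evolution equations of a simple
thermodynamic system can be written as a Dirac system in five ways, based on the
generalized energy, the Lagrangian, or the Hamiltonian. Their proof computes the
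Dirac structures one by one. We obtain all five formulations from one identity
and one substitution, without finding the local equations of any Dirac structure.
The argument allows some configuration variables to have no velocity and no
momentum, so that the thermodynamic and the mechanical symplectic forms become two
cases of the same statement. It also proves their theorems for general constraints
of the thermodynamic type and the associated variational principles. No regularity
assumption is added.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

In a mechanical system with friction, the energy lost by the motion reappears as
heat, and the equation of motion is coupled to an equation for the entropy.
\cite{GBYo2017} derived these equations from a variational principle in which the
entropy equation acts as a nonlinear constraint. \cite{GBYo2018} then identified
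the underlying geometry: the equations are Dirac systems in the sense of
\cite{Co1990}, like those of nonholonomic mechanics in
\cite{YoMa2006a,YoMa2006b}. This holds in five formulations, two built on the
symplectic form of the thermodynamic phase space and three on that of the
mechanical phase space.

\medskip

\textit{The purpose of this paper is to prove all five equivalences at once,
from the single identity \eqref{identity}. The result is Theorem \ref{main}.}

\paragraph{Evolution equations of simple systems.}
An isolated simple system has a mechanical configuration $q$ in a manifold $Q$ and
one entropy variable $S\in\R$. It is specified by a Lagrangian
$L(q,v,S)$ on $TQ\times\R$ and a fiber preserving friction force
$\Ff:TQ\times\R\to T^*Q$. All data and curves are smooth, and subscripts on
functions denote partial derivatives. The temperature is $-L_S>0$; we only use
that $L_S$ never vanishes. The evolution equations are
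\begin{equation}\label{evolution}
\frac{d}{dt}L_v-L_q=\Ff,\qquad L_S\,\dot S=\pr{\Ff}{\dot q},
\end{equation}
with all functions evaluated at $(q,\dot q,S)$.

\paragraph{Dirac structures.}
A two-form $\omega$ and a distribution $\Delta$ on a manifold $X$ define
$D_X\subset TX\oplus T^*X$ by
\begin{equation}\label{dirac}
(\xi,\alpha)\in D_X(x)\iff
\xi\in\Delta(x)\ \text{ and }\ \omega(\xi,w)-\pr{\alpha}{w}=0
\ \text{ for all } w\in\Delta(x).
\end{equation}
This is an (almost) Dirac structure, that is, a maximal isotropic subbundle.
Indeed, it consists of the pairs $(\xi,\mathbf{i}_\xi\omega+\beta)$ with
$\xi\in\Delta$ and $\beta|_\Delta=0$. Hence it is a subbundle of rank $\dim X$,
and it is isotropic because $\omega$ is skew. We use nothing about Dirac
structures beyond \eqref{dirac}.

\paragraph{Earlier work.}
The proof in \cite{GBYo2018} is a sequence of direct computations. Two theorems on
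general constraints (\S2.2, \S2.3 there) are specialized to thermodynamics
(\S3.1, \S3.2) by computing the annihilator of the constraint. They do not cover
the mechanical symplectic form, for which three further theorems are derived
separately (\S4.1--\S4.3). Along the way, six local descriptions of Dirac
structures are worked out. \cite{YoGB2019} follow the same route when they add
external ports and mechanical constraints. In another direction, \cite{dLBa2024}
obtain \eqref{evolution} for regular Lagrangians from the evolution vector field
of a partially cosymplectic structure. That structure consists of the two-form and
the constraint that appear below on $T^*Q\times\R$, but their result concerns a
vector field and not the Dirac systems.

The ingredients of our argument are known. Substituting the variational constraint
into the variation of $L$ is how \eqref{evolution} arises in \cite{GBYo2017}. The
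link between \eqref{dirac} and the first variation of the Pontryagin action is
from \cite{YoMa2006b}. Our passage from the generalized energy to the Lagrangian
and the Hamiltonian is a pointwise form of the Morse family argument of
\cite[Theorem 1]{BCGM2018}. That theorem concerns a Dirac structure pulled back
along a submersion, which ours is not when the constraint depends on the velocity,
so we prove this step directly.

What we add is a way of arranging these ingredients that removes the separate
cases. First, we admit \emph{passive variables}, which have neither velocity nor
momentum. The two symplectic forms then differ only in whether $S$ is passive.
Second, we never solve \eqref{dirac} for a general covector $\alpha$. We test it
only on the covector that defines the dynamics, where the constraint can simply be
substituted, so that no annihilator has to be computed.

\paragraph{Plan of the paper.}
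In \S\ref{sec:general} we prove the identity and the equivalences for an arbitrary
constraint. In \S\ref{sec:simple} we deduce the five formulations for simple
systems. Two examples are given in \S\ref{sec:examples}.

\section{Constraints of the thermodynamic type with passive variables}
\label{sec:general}

In this section we define three Dirac systems for a general constraint and show
that they are equivalent. When there are no passive variables, the first two are
those of \cite[\S2]{GBYo2018}.

\subsection{The three Dirac formulations}

Let $Y$ be a manifold and let $k\geq0$. A configuration is a pair
$(y,s)\in Y\times\R^k$, where $s$ collects the passive variables. The velocity and
the momentum of $y$ are denoted by $u$ and $\mu$. We are given a Lagrangian
$L(y,s,u)$, possibly degenerate, and a \emph{variational constraint}, that is, a
smooth family of subspaces
\[
C(y,s,u)\subset T_{(y,s)}(Y\times\R^k)
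\]
of constant dimension. The spaces
\[
P=(TY\oplus T^*Y)\times\R^k\ni x=(y,s,u,\mu),\qquad
Z=T^*Y\times\R^k\ni z=(y,s,\mu)
\]
both carry the two-form $\omega=dy^i\wedge d\mu_i$ pulled back from $T^*Y$. The
projection $\pi:P\to Z$ forgets $u$.

\paragraph{Dirac dynamical system on $P$.}
Let $\Delta_P(x)$ consist of the vectors $w=(\delta y,\delta s,\delta u,\delta\mu)$
with $(\delta y,\delta s)\in C(y,s,u)$, and let $D_P$ be given by \eqref{dirac}.
With the generalized energy $E=\pr{\mu}{u}-L$, the system is
$(\dot x,\dd E(x))\in D_P(x)$.

\paragraph{Lagrange-Dirac system on $Z$.}
Here one assumes, as in \cite[\S2.3]{GBYo2018}, that the constraint can be
expressed through the momentum: there is a family of subspaces $\mathscr C(z)$
with
\begin{equation}\label{descent}
\mathscr C\big(y,s,L_u(y,s,u)\big)=C(y,s,u)\quad\text{for all }(y,s,u).
\end{equation}
Let $\Delta_Z(z)$ consist of the vectors $(\delta y,\delta s,\delta\mu)$ with
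$(\delta y,\delta s)\in\mathscr C(z)$, and let $D_Z$ be given by \eqref{dirac}.
The Dirac differential of $L$ is the covector
\begin{equation}\label{dDL}
\dd_DL(y,s,u)=\pr{d\mu}{u}-\pr{L_y}{dy}-\pr{L_s}{ds}
\quad\text{at the point }(y,s,L_u)\in Z .
\end{equation}
The system is $(\dot z,\dd_DL(y,s,u))\in D_Z(z)$. This includes the requirement
that the covector be based at $z$, that is, $\mu=L_u$.

\paragraph{Hamilton-Dirac system on $Z$.}
Call $L$ \emph{hyperregular} if $(y,u)\mapsto(y,L_u)$ is a diffeomorphism
$TY\to T^*Y$ for each $s$. The equation $\mu=L_u$ then has a unique smooth
solution $u=u(z)$, and \eqref{descent} holds with $\mathscr C(z)=C(y,s,u(z))$.
With the Hamiltonian $H(z)=E(y,s,u(z),\mu)$, the system is
$(\dot z,\dd H(z))\in D_Z(z)$.

\subsection{Equivalence of the formulations}

Each system is a condition at every single time, so we may work in a chart of $Y$.
The differential of the generalized energy is
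\begin{equation}\label{dE}
\dd E=\pr{\mu-L_u}{du}+\pr{d\mu}{u}-\pr{L_y}{dy}-\pr{L_s}{ds}.
\end{equation}
In particular $\dd E=\pi^*\dd_DL$ wherever $\mu=L_u$, which also shows that
\eqref{dDL} does not depend on the chart. Since
$\omega(\dot x,w)=\pr{\delta\mu}{\dot y}-\pr{\dot\mu}{\delta y}$, we have, for
every $w\in T_xP$,
\begin{equation}\label{identity}
\boxed{\;\omega(\dot x,w)-\pr{\dd E}{w}
=\pr{L_u-\mu}{\delta u}+\pr{\delta\mu}{\dot y-u}
+\pr{L_y-\dot\mu}{\delta y}+\pr{L_s}{\delta s}.\;}
\end{equation}
This identity gives the following theorem.

\begin{theorem}\label{general}
Let $x(t)=(y,s,u,\mu)$ be a curve in $P$ and let $z=\pi(x)$. The following
statements are equivalent, where {\rm(iii)} is included if \eqref{descent} holds
and {\rm(iv)} if $L$ is hyperregular.
\begin{itemize}
\item[\rm(i)] The curve satisfies
\begin{equation}\label{implicit}
\left\{
\begin{array}{l}
\mu=L_u,\qquad u=\dot y,\qquad (\dot y,\dot s)\in C(y,s,u),\\[1mm]
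\pr{L_y-\dot\mu}{\delta y}+\pr{L_s}{\delta s}=0
\quad\text{for all }(\delta y,\delta s)\in C(y,s,u).
\end{array}\right.
\end{equation}
\item[\rm(ii)] $(\dot x,\dd E(x))\in D_P(x)$.
\item[\rm(iii)] $(\dot z,\dd_DL(y,s,u))\in D_Z(z)$.
\item[\rm(iv)] $u=u(z)$ and $(\dot z,\dd H(z))\in D_Z(z)$.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{dirac}, (ii) says that $(\dot y,\dot s)\in C$ and that \eqref{identity}
vanishes for all $(\delta y,\delta s)\in C$ and arbitrary $\delta u,\delta\mu$.
This is (i).

Both (ii) and (iii) thus include $\mu=L_u$. At such a point $\dd E$, $\omega$ and,
by \eqref{descent}, $\Delta_P$ are the pull-backs under $\pi$ of $\dd_DL$,
$\omega$ and $\Delta_Z$. As $T\pi$ is onto, \eqref{dirac} is the same condition on
$P$ and on $Z$. Hence (ii) and (iii) are equivalent.

Finally, $u=u(z)$ means $\mu=L_u$. The $du$ term of \eqref{dE} vanishes there, so
the chain rule gives $\dd H(z)=\dd_DL(y,s,u(z))$. Hence (iv) is (iii).
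\end{proof}

For $k=0$, eliminating $u$ and $\mu$ from \eqref{implicit} leaves
\[
\dot y\in C(y,\dot y),\qquad \frac{d}{dt}L_u-L_y\in C(y,\dot y)^\circ ,
\]
where $^\circ$ denotes the annihilator. These are the Lagrange-d'Alembert
equations for a constraint of the thermodynamic type. The equivalence of (i),
(ii), (iii) therefore contains the theorems of \cite[\S2.2, \S2.3]{GBYo2018}.

\paragraph{Variational principles.}
The \emph{Lagrange-d'Alembert-Pontryagin principle} asks that $\dot x\in\Delta_P$
and that the action $\int_{t_1}^{t_2}(\pr{\mu}{\dot y}-E)\,dt$ be stationary under
all variations $\delta x\in\Delta_P$ with $\delta y(t_1)=\delta y(t_2)=0$.
Integration by parts gives
\[
\delta\int_{t_1}^{t_2}\big(\pr{\mu}{\dot y}-E\big)\,dt
=\int_{t_1}^{t_2}\big(\omega(\dot x,\delta x)-\pr{\dd E}{\delta x}\big)\,dt .
\]
Every vector in $\Delta_P(x(t_0))$ extends to a section of $\Delta_P$ along the
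curve, and this section can be multiplied by any bump function. So the action is
stationary exactly when \eqref{identity} vanishes on $\Delta_P$, and the principle
is equivalent to (ii). The same argument with $(Z,H)$ in place of $(P,E)$ shows
that the \emph{Hamilton-d'Alembert principle} is equivalent to the Hamilton-Dirac
system.

\section{Dirac formulations for simple systems}\label{sec:simple}

We now apply Theorem \ref{general} to the system \eqref{evolution}.

\paragraph{The constraint and the two symplectic forms.}
On $\cQ=Q\times\R$ consider the variational constraint
\begin{equation}\label{constraint}
C=\big\{(\delta q,\delta S)\;\big|\;
L_S(q,v,S)\,\delta S=\pr{\Ff(q,v,S)}{\delta q}\big\}.
\end{equation}
There are two ways to write $\cQ$ as $Y\times\R^k$.
\begin{itemize}
\item \emph{Thermodynamic symplectic form.} Take $Y=\cQ$ and $k=0$, with
$y=(q,S)$, $u=(v,W)$, $\mu=(p,\Lambda)$. The Lagrangian is
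$\widetilde L(q,S,v,W)=L(q,v,S)$ and the generalized energy is
$\mathcal E=\pr{p}{v}+\Lambda W-L$. The spaces $P$ and $Z$ are
$\cP=T\cQ\oplus T^*\cQ$ and $T^*\cQ$, with
$\omega=dq^i\wedge dp_i+dS\wedge d\Lambda$.
\item \emph{Mechanical symplectic form.} Take $Y=Q$ and $k=1$, with $y=q$, $s=S$,
$u=v$, $\mu=p$. The generalized energy is $E=\pr{p}{v}-L$. The spaces $P$ and $Z$
are $M=(TQ\oplus T^*Q)\times\R$ and $N=T^*Q\times\R$, with
$\omega=dq^i\wedge dp_i$.
\end{itemize}
Suppose that $L$ is hyperregular in the mechanical variables, so that $p=L_v$ has
the unique solution $v=v(q,S,p)$. Since \eqref{constraint} does not involve $W$,
evaluating it at $v(q,S,p)$ gives a family $\mathscr C$ satisfying
\eqref{descent} in both cases. The resulting Dirac structures $D_\cP$,
$D_{T^*\cQ}$, $D_M$, $D_N$ and the Dirac differentials are exactly those of
\cite[\S3, \S4]{GBYo2018}. Their five formulations can now be stated together.

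\begin{theorem}[Gay-Balmaz and Yoshimura]\label{main}
Consider a simple system $(L,\Ff)$ with $L_S$ nowhere zero. Let
$m(t)=(q,S,v,p)$ be a curve in $M$ and let $n=(q,S,p)$. The following statements
are equivalent, where {\rm(c)}, {\rm(e)}, {\rm(f)} are included if $L$ is
hyperregular in the mechanical variables.
\begin{itemize}
\item[\rm(a)] The curve satisfies the implicit form of \eqref{evolution},
\begin{equation}\label{thermo}
p=L_v,\qquad v=\dot q,\qquad L_S\,\dot S=\pr{\Ff}{\dot q},\qquad
\dot p=L_q+\Ff .
\end{equation}
\item[\rm(b)] For some $W(t),\Lambda(t)$, the curve $x=(q,S,v,W,p,\Lambda)$
satisfies $(\dot x,\dd\mathcal E(x))\in D_\cP(x)$.
\item[\rm(c)] For some $W(t),\Lambda(t)$, the curve $z=(q,S,p,\Lambda)$ satisfies
$(\dot z,\dd_D\widetilde L(q,S,v,W))\in D_{T^*\cQ}(z)$.
\item[\rm(d)] $(\dot m,\dd E(m))\in D_M(m)$.
\item[\rm(e)] $(\dot n,\dd_DL(q,S,v))\in D_N(n)$.
\item[\rm(f)] $v=v(n)$ and $(\dot n,\dd H(n))\in D_N(n)$.
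\end{itemize}
In {\rm(b)} and {\rm(c)} one necessarily has $W=\dot S$ and $\Lambda=0$. Moreover,
the systems in {\rm(b)}, {\rm(d)}, {\rm(f)} are equivalent to their variational
principles.
\end{theorem}

\begin{proof}
By Theorem \ref{general}, each of (b)--(f) is equivalent to \eqref{implicit} for
the corresponding choice of $Y$. For $Y=\cQ$, the first two equations of
\eqref{implicit} have the entropy components $\Lambda=\widetilde L_W=0$ and
$W=\dot S$. These determine $W$ and $\Lambda$, and give $\dot\Lambda=0$. For both
choices, what remains is the first three equations of \eqref{thermo} and
\[
\pr{L_q-\dot p}{\delta q}+L_S\,\delta S=0
\quad\text{for all }(\delta q,\delta S)\in C .
\]
On $C$ we may replace $L_S\,\delta S$ by $\pr{\Ff}{\delta q}$, and $\delta q$
takes every value because $L_S\neq0$. The condition is therefore
$\dot p=L_q+\Ff$. The variational principles were treated at the end of
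\S\ref{sec:general}.
\end{proof}

\paragraph{Explicit forms of the equations.}
Eliminating $v$ and $p$ from \eqref{thermo} gives \eqref{evolution}. In the
hyperregular case, the relation $\dd H=\dd_DL$ reads $H_p=v$, $H_q=-L_q$,
$H_S=-L_S$. With $\mathcal F^{\rm fr}(q,S,p)=\Ff(q,v(q,S,p),S)$, the system
\eqref{thermo} becomes
\[
\dot q=H_p,\qquad \dot p=-H_q+\mathcal F^{\rm fr},\qquad
H_S\,\dot S=-\pr{\mathcal F^{\rm fr}}{\dot q}.
\]
In several statements of \cite{GBYo2018} the momentum equation appears multiplied
by $\pm L_S$, as in $(\dot p-L_q)L_S=-(\dot\Lambda-L_S)\Ff$. Since $\Lambda=0$ and
$L_S\neq0$, these forms are equivalent to ours.

\begin{remark}[The lifted Hamiltonian]
A sixth formulation, given in a remark in \cite[\S4.3]{GBYo2018}, uses the lift of
$H$ to $T^*\cQ$ and the degenerate form $dq^i\wedge dp_i$. It is case (iv) of
Theorem \ref{general} with $Y=Q$ and two passive variables $s=(S,\Lambda)$, where
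$\delta\Lambda$ is unconstrained. As $L_\Lambda=0$, the system \eqref{implicit} is
again \eqref{thermo}, and $\Lambda(t)$ is arbitrary.
\end{remark}

\begin{remark}[External forces and mechanical constraints]
Subtracting $\pr{F^{\rm ext}}{dq}$ from the covector in each system adds
$\pr{F^{\rm ext}}{\delta q}$ to \eqref{identity}. Adding to \eqref{constraint} the
condition $\delta q\in\Delta_Q$, for a distribution $\Delta_Q$ on $Q$, makes
$\delta q$ range over $\Delta_Q$ in the last step. The proofs are otherwise
unchanged, and the last equation of \eqref{thermo} is replaced by
\[
\dot q\in\Delta_Q,\qquad \dot p-L_q-\Ff-F^{\rm ext}\in\Delta_Q^\circ .
\]
This recovers the port-Lagrangian equations of \cite{YoGB2019}.
\end{remark}

\section{Examples}\label{sec:examples}

The two systems below are taken from \cite[\S5]{GBYo2018}. One has a hyperregular
Lagrangian and the other a degenerate one.

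\paragraph{Gas in a cylinder.}
For a piston of mass $m_0$, let $L=\frac12m_0v^2-U(q,S)$ and $\Ff=-\lambda v$. The
constraint is $U_S\,\delta S=\lambda v\,\delta q$. After this substitution, the
right hand side of \eqref{identity} on $M$ is
\[
(m_0v-p)\,\delta v+(\dot q-v)\,\delta p-(\dot p+U_q+\lambda v)\,\delta q .
\]
The three coefficients and the constraint on $(\dot q,\dot S)$ give
$m_0\ddot q=-U_q-\lambda\dot q$ and $U_S\dot S=\lambda\dot q^2$. All five
formulations apply.

\paragraph{Chemical reactions.}
Let $\psi\in\R^r$ be the degrees of advancement of the reactions, and take
$L=-U(\psi,S)$ and $\Ff=-\lambda v$ with a matrix $\lambda(\psi,S)\neq0$. Then
\eqref{thermo} gives
\[
p=0,\qquad \lambda\dot\psi=-U_\psi,\qquad
U_S\dot S=\pr{\lambda\dot\psi}{\dot\psi}.
\]
Formulations (b) and (d) apply. The others are not defined: $C$ depends on $v$
while $L_v$ does not, so \eqref{descent} fails.

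\paragraph{Conclusion.}
The Dirac formulations of a simple system all express the vanishing of
\eqref{identity} on the constraint distribution. Passing among the generalized
energy, the Lagrangian and the Hamiltonian only changes how $p=L_v$ is imposed.
Passing between the two symplectic forms only adds or removes the equations
$W=\dot S$ and $\Lambda=0$.

\end{document}
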